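\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\id}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

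\title{A short proof of the Korn inequalities for incompatible tensor fields
with conformally invariant dislocation energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let
\[
 1<p<\infty,\qquad 1\le r<\infty,\qquad \frac1r\le\frac1p+\frac13,
 \qquad (p,r)\ne(\tfrac32,1).
\]
Lewintan, M\"uller and Neff proved that
\[
 \norm{P}_{L^p(\Omega)}\le c\,\big(\norm{\sym P}_{L^p(\Omega)}
 +\norm{\dev\sym\Curl P}_{L^r(\Omega)}\big)
\]
if $\dev\sym(P\times\nu)$ vanishes weakly on a non-empty, relatively open part
of $\partial\Omega$. They also proved a version without boundary conditions,
modulo a ten-dimensional kernel and with $W^{-1,p}$ in place of $L^r$. We give
a short proof of both results. The second is obtained for all bounded domains
with the cone condition, and the first then follows by extending $P$ by zero.

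The proof rests on one observation: if a scalar function $u$ is homogeneous of
degree zero, then $\Delta u\,(\id-2\,x\otimes x/|x|^2)-\D^2u$ is symmetric and
trace-free, and its divergence is a point mass. Together with the
Calder\'on--Zygmund inequality on $\R^3$, this replaces both the Lions--Ne\v{c}as
lemma and the representation of third derivatives used in the original argument.
\end{abstract}

\section{Introduction}

\subsection{Overview}
A matrix field $P$ on a three-dimensional domain is determined by $\sym P$ and
$\dev\sym\Curl P$ up to finitely many parameters. Lewintan, M\"uller and Neff
\cite{LMN} turned this fact into an $L^p$-estimate, with applications to
micromorphic and Cosserat models and to gradient plasticity. This note gives a
short, self-contained proof of their estimate.

Conformal geometry enters through the skew-symmetric part of $P$. If $\Anti(a)$
is the skew-symmetric matrix with axial vector $a$, then
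$\dev\sym\Curl\Anti(a)=-\dev\sym\D a$. This expression vanishes exactly on the
\emph{conformal Killing fields}
\begin{equation}\label{eq:CK}
 a(x)=Ax+b+\beta x+\ip{d}{x}\,x-\tfrac12|x|^2d,
 \qquad A\in\so(3),\quad b,d\in\R^3,\quad\beta\in\R .
\end{equation}

\subsection{The classical Korn inequalities}
On a bounded Lipschitz domain $\Omega\subset\R^n$, and for $1<p<\infty$, Korn's
inequality reads
\[
 \inf_{A\in\so(n)}\norm{\D v-A}_{L^p(\Omega)}\le c\,\norm{\sym\D v}_{L^p(\Omega)},
 \qquad v\in W^{1,p}(\Omega,\R^n).
\]
For $n\ge3$ the trace-free part of $\sym\D v$ already controls $\D v$, provided
that one subtracts the gradient of a conformal Killing field. This goes back to
Reshetnyak \cite{Res}; see also \cite{Dain,Schirra}. For general operators with
finite-dimensional kernel we refer to \cite{Smith,DG}.

\subsection{Korn-type inequalities for incompatible tensor fields}
When $P$ is not a gradient, a term involving $\Curl P$ is needed on the
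right-hand side. Estimates with the full $\Curl$ were obtained in \cite{NPW} for
$p=2$ and in \cite{LN} for $1<p<\infty$, and estimates with $\dev\Curl$ in
\cite{BNPS}. The main results of \cite{LMN} are Theorems 3.3 and 3.5 there. The
former states that
\begin{equation}\label{eq:introA}
 \inf_{T\in K_{S,dSC}}\norm{P-T}_{L^p(\Omega)}
 \le c\,\big(\norm{\sym P}_{L^p(\Omega)}
 +\norm{\dev\sym\Curl P}_{W^{-1,p}(\Omega)}\big),
\end{equation}
where $K_{S,dSC}$ consists of the fields $\Anti(a)$ with $a$ as in
\eqref{eq:CK}, and gives a variant with $\sym\Curl$. The latter states that
\begin{equation}\label{eq:introB}
 \norm{P}_{L^p(\Omega)}\le c\,\big(\norm{\sym P}_{L^p(\Omega)}
 +\norm{\dev\sym\Curl P}_{L^r(\Omega)}\big)
\end{equation}
if $\dev\sym(P\times\nu)=0$ on a non-empty, relatively open set
$\Gamma\subset\partial\Omega$ and
\begin{equation}\label{eq:exponents}
 1<p<\infty,\qquad 1\le r<\infty,\qquad \frac1r\le\frac1p+\frac13,
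 \qquad (p,r)\ne(\tfrac32,1).
\end{equation}
They are proved below as Theorems \ref{thm:A} and \ref{thm:B}. Gmeineder,
Lewintan and Neff \cite{GLN} later placed such inequalities, including partial
boundary conditions, in a general theory based on $\mathbb C$-ellipticity.
Limiting $L^1$-estimates on the whole space are studied in \cite{GLV}. Like
\cite{LMN}, we do not treat the endpoint $(p,r)=(\frac32,1)$.

\subsection{Proof ideas for Korn inequalities}
Two methods are relevant here. The first expresses higher derivatives of the
unknown through the data and then removes these derivatives by the
Lions--Ne\v{c}as lemma \cite{Necas}. In \cite{LMN} the third derivatives of
$\Anti(a)$ are written in terms of $\D^2\dev\sym\Curl\Anti(a)$, and the lemma is
applied three times to pass from $W^{-3,p}$ to $L^p$. The boundary condition is
then handled by an algebraic estimate for $\dev\sym(\Anti(a)\times\nu)$, an
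analysis of the zero sets of the fields \eqref{eq:CK}, and a second compactness
argument. The estimates on domains in \cite{GLN} also rest on the
Lions--Ne\v{c}as lemma.

The second method uses integral representations with kernels supported in cones,
and is due to Smith \cite{Smith} and Reshetnyak \cite{Res}. Our proof is of this
type. The closest earlier work is that of Isett, Mao, Oh and Tao \cite{IMOT},
which builds on \cite{OT,MT}. They construct solution operators with prescribed
support, and deduce Korn inequalities in all Sobolev scales, for a class of
operators that includes $\dev\sym\D$. To do so they prolong the equation to a
closed first-order system, integrate that system along curves, and average over
the curves. A right inverse of the divergence on trace-free symmetric matrices
is also constructed in \cite{Nuetzi}, by homological methods.

The existence of a suitable kernel is therefore known. Our point is that one can
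be written down and checked in a few lines. With $\omega=x/|x|$ and $u$
homogeneous of degree zero, it is
\begin{equation}\label{eq:G}
 G=\underbrace{\Delta u\,\id-\D^2u}_{\text{stress-function tensor}}
 \ -\ \underbrace{2\,\Delta u\ \omega\otimes\omega}_{\text{radial stress}} .
\end{equation}
The first tensor is divergence-free, the second balances a point force at the
origin, and their traces agree. Moreover, $G$ is supported in any cone that
supports $u$. Testing $P$ against convolutions of a truncation of $G$ gives
\eqref{eq:introA} up to a compact term, which a standard argument removes.

Since this works under the cone condition alone, we may attach a ball to
$\Omega$ along $\Gamma$ and extend $P$ by zero. This familiar device reduces
\eqref{eq:introB} to \eqref{eq:introA}, with no analysis on the boundary. Apart
from basic facts on Sobolev spaces, the only result we quote is the
Calder\'on--Zygmund inequality for convolutions.

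\section{Notation and technical preliminaries}
We write $\ip{\cdot}{\cdot}$ for the Euclidean product of vectors or matrices,
$\sym X=\frac12(X+X^T)$ and $\dev X=X-\frac13(\tr X)\,\id$. The space of
trace-free symmetric $3\times3$ matrices is $\Sym_0(3)$. The operators $\Div$
and $\Curl$ act on rows, and $\Curl$ is formally self-adjoint. A \emph{domain}
is a connected open set. Throughout, $1<p<\infty$, $p'=p/(p-1)$, and
$W^{-1,p}(\Omega)$ is the dual of $W^{1,p'}_0(\Omega)$. Target spaces are
omitted from norms. Constants $c$ may change from line to line, but never depend
on $P$ or on test functions.

\subsection{Identities from vector calculus}
Define $\Anti(a)\in\so(3)$ by $\Anti(a)\,b=a\times b$. We decompose every matrix
field as
\[
 P=\sym P+\Anti(a)
\]
and call $a$ its \emph{axial field}. Contracting the two permutation symbols in
$(\Curl\Anti(a))_{il}=-\sum_{j,k,m}\varepsilon_{lmj}\varepsilon_{ijk}\,\partial_ma_k$
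gives Nye's formula \cite{Nye}
\begin{equation}\label{eq:Nye}
 \Curl\Anti(a)=(\dv a)\,\id-(\D a)^T .
\end{equation}
For a bounded open set $\Omega\subset\R^3$, consider the continuous seminorm
\[
 N(P)=\norm{\sym P}_{L^p(\Omega)}+\norm{\dev\sym\Curl P}_{W^{-1,p}(\Omega)}
\]
on $L^p(\Omega,\R^{3\times3})$. Let $Q\in C_c^\infty(\Omega,\Sym_0(3))$. Since
$Q$ is symmetric and trace-free, \eqref{eq:Nye} gives
\[
 \ip{\dev\sym\Curl P}{Q}=\ip{\Curl P}{Q}
 =\int_\Omega\ip{\sym P}{\Curl Q}+\ip{a}{\Div Q}\dd x,
\]
where the first two brackets are distributional pairings. Hence
\begin{equation}\label{eq:dual}
 \Big|\int_\Omega\ip{a}{\Div Q}\dd x\Big|\le c\,N(P)\,\norm{Q}_{W^{1,p'}(\Omega)}
 \qquad\text{for all }Q\in C_c^\infty(\Omega,\Sym_0(3)).
\end{equation}

The kernels in our inequalities are
\begin{align*}
 K_{S,dSC}&=\{\Anti(a)\mid a\text{ is of the form \eqref{eq:CK}}\},\\
 K_{S,SC}&=\{\Anti(Ax+b)\mid A\in\so(3),\ b\in\R^3\}.
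\end{align*}
We include the classical computation that identifies them.

\begin{lemma}\label{lem:kernel}
Let $P$ be a distribution on a domain in $\R^3$ with $\sym P=0$. Then
$\dev\sym\Curl P=0$ if and only if $P\in K_{S,dSC}$, and $\sym\Curl P=0$ if and
only if $P\in K_{S,SC}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Nye}, $\dev\sym\Curl P=0$ means that $\sym\D a=\lambda\,\id$ for a
scalar $\lambda$. The fields \eqref{eq:CK} satisfy this with
$\lambda=\beta+\ip{d}{x}$. Conversely, if $\sym\D a=\lambda\,\id$, then
\[
 \partial_i^2\lambda+\partial_j^2\lambda
 =\partial_i\partial_j(\partial_ia_j+\partial_ja_i)=0\qquad(i\ne j).
\]
These three equations force $\partial_i^2\lambda=0$. The same holds in every
orthonormal frame, so $\lambda$ is affine. After subtracting a field
\eqref{eq:CK} we may thus assume $\lambda=0$. Then $\partial_i\partial_ja_k$ is
symmetric in $i,j$ and skew-symmetric in $j,k$, hence zero, and $a=Ax+b$ with
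$A\in\so(3)$. For the second claim, note that $\sym\D a=\lambda\,\id$ implies
$\sym\Curl P=2\lambda\,\id$.
\end{proof}

\subsection{A fundamental solution supported in a cone}

\begin{lemma}\label{lem:G}
Let $\Sigma\subset\Sph$ be open and non-empty, and let $e\in\R^3$. There is a
smooth map $G:\R^3\setminus\{0\}\to\Sym_0(3)$, homogeneous of degree $-2$, whose
restriction to $\Sph$ has compact support in $\Sigma$, such that
\[
 \Div G=e\,\delta_0\qquad\text{in }\mathscr D'(\R^3,\R^3).
\]
\end{lemma}

\begin{proof}
Take $u\in C_c^\infty(\Sigma)$, extend it to $\R^3\setminus\{0\}$ as a
homogeneous function of degree zero, and define $G$ by \eqref{eq:G}. Then $G$ is
symmetric and has the required homogeneity and support. Also
$\tr G=(3-1-2)\,\Delta u=0$.

Since $u$ is bounded, $|\D u|\le c|x|^{-1}$ and $|\D^2u|\le c|x|^{-2}$, we have
$u\in W^{2,1}_{\mathrm{loc}}(\R^3)$. Therefore
$\Div(\Delta u\,\id-\D^2u)=\nabla\Delta u-\Delta\nabla u=0$ in the sense of
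distributions on all of $\R^3$. Only the radial part of $G$ remains. For
$\varphi\in C_c^\infty(\R^3,\R^3)$, polar coordinates and
$\Delta u(t\omega)=t^{-2}\Delta u(\omega)$ give
\begin{align*}
 \ip{\Div G}{\varphi}
 &=2\int_{\Sph}\Delta u(\omega)\int_0^\infty
   \frac{\mathrm d}{\mathrm dt}\ip{\omega}{\varphi(t\omega)}\dd t\dd\omega\\
 &=-2\int_{\Sph}\Delta u(\omega)\,\ip{\omega}{\varphi(0)}\dd\omega
 =4\int_{\Sph}u(\omega)\,\ip{\omega}{\varphi(0)}\dd\omega .
\end{align*}
In the last step we used that $\Delta u=\Delta_{\Sph}u$ on $\Sph$, that the
Laplace--Beltrami operator $\Delta_{\Sph}$ is symmetric, and that
$\Delta_{\Sph}\omega=-2\omega$. Thus
$\Div G=\big(4\int_{\Sph}u\,\omega\dd\omega\big)\,\delta_0$.

Finally, the linear map $u\mapsto4\int_{\Sph}u\,\omega\dd\omega$ from
$C_c^\infty(\Sigma)$ to $\R^3$ is onto. Indeed, a vector orthogonal to its range
is orthogonal to every $\omega\in\Sigma$, and so it vanishes.
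\end{proof}

\begin{remark}
Special cases of \eqref{eq:G} are known in general relativity. For
$u=\ip{b}{\omega}$ one finds
\[
 G=|x|^{-2}\big(b\otimes\omega+\omega\otimes b
 -\ip{b}{\omega}(\id-\omega\otimes\omega)\big),
\]
a multiple of the Bowen--York tensor \cite{BY}. Spherical harmonics of degree
three give multiples of the tensors in \cite[(2.16)]{BO}. Here we use the
freedom to localize $u$.
\end{remark}

\subsection{Singular integrals and the cone condition}

\begin{theorem}[Calder\'on--Zygmund]\label{thm:CZ}
Let $k\in C^\infty(\R^3\setminus\{0\})$ be homogeneous of degree $-2$ and let
$1<q<\infty$. Then
\[
 \norm{\D(k*f)}_{L^q(\R^3)}\le c\,\norm{f}_{L^q(\R^3)}
 \qquad\text{for all }f\in C_c^\infty(\R^3).
\]
\end{theorem}

This is the classical theorem of \cite{CZ}, see also \cite[Ch.~II, \S4]{Stein},
applied to $\partial_jk$. That kernel is homogeneous of degree $-3$, it has mean
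zero on $\Sph$ by the divergence theorem on an annulus, and
$\partial_j(k*f)$ equals $\mathrm{p.v.}\,(\partial_jk)*f$ plus a constant
multiple of $f$.

By a \emph{cone} we mean a compact set
$C=\{t\omega\mid0\le t\le h,\ \omega\in\overline\Sigma\}$, where $h>0$ and
$\Sigma\subset\Sph$ is a non-empty open spherical cap. A bounded open set
$\Omega$ satisfies the \emph{cone condition} if there are finitely many cones
$C_1,\dots,C_m$ such that the open sets
\[
 U_j=\{x\in\Omega\mid x+C_j\subset\Omega\}
\]
cover $\Omega$. This condition is clearly preserved under finite unions. Bounded
Lipschitz domains satisfy it: near each boundary point $\Omega$ is a Lipschitz
epigraph, so one short, narrow vertical cone serves all nearby points of
$\Omega$, and $\overline\Omega$ is compact.

\section{The incompatible Korn inequalities}

\begin{lemma}\label{lem:basic}
Let $\Omega\subset\R^3$ be a bounded open set with the cone condition and let
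$1<p<\infty$. There are $c>0$ and $g_1,\dots,g_M\in C_c^\infty(\R^3,\R^3)$ such
that every $P\in L^p(\Omega,\R^{3\times3})$, with axial field $a$, satisfies
\begin{equation}\label{eq:basic}
 \norm{P}_{L^p(\Omega)}\le c\,\Big(N(P)+\sum_{l=1}^M\norm{R_{g_l}a}_{L^p(\Omega)}\Big),
 \qquad\text{where }R_ga(x)=\int_\Omega\ip{a(y)}{g(y-x)}\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Fix one of the cones $C=C_j$, with cap $\Sigma$ and height $h$, and put $U=U_j$.
Fix also a coordinate vector $e$. Take $G$ from Lemma \ref{lem:G} and
$\chi\in C_c^\infty(B_h(0))$ with $\chi=1$ near $0$. Then $\chi G$ is integrable
and supported in $C$, and
\[
 \Div(\chi G)=e\,\delta_0+g,\qquad g=G\,\nabla\chi\in C_c^\infty(\R^3,\R^3).
\]
For $f\in C_c^\infty(U)$ let $Q=(\chi G)*f$. Its support lies in the compact set
$\supp f+C\subset\Omega$. Hence
\[
 Q\in C_c^\infty(\Omega,\Sym_0(3))\qquad\text{and}\qquad\Div Q=f\,e+g*f .
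\]
We claim that $\norm{Q}_{W^{1,p'}(\Omega)}\le c\,\norm{f}_{L^{p'}(U)}$. The bound
for $Q$ itself is Young's inequality. For the derivative write
\[
 \D Q=\D(G*f)-\big(\D[(1-\chi)G]\big)*f .
\]
Theorem \ref{thm:CZ} bounds the first term. The second term has a bounded
kernel, so it is pointwise at most $c\,\norm{f}_{L^1(U)}$. As $\Omega$ is
bounded, the claim follows.

Now Fubini's theorem and \eqref{eq:dual} give
\begin{equation}\label{eq:test}
 \Big|\int_U\big(\ip{a}{e}+R_ga\big)f\dd x\Big|
 =\Big|\int_\Omega\ip{a}{\Div Q}\dd x\Big|\le c\,N(P)\,\norm{f}_{L^{p'}(U)} .
\end{equation}
By duality, $\norm{\ip{a}{e}+R_ga}_{L^p(U)}\le c\,N(P)$. We sum over the three
coordinate vectors and the $m$ cones, and use $|P|\le|\sym P|+\sqrt2\,|a|$.
\end{proof}

The terms $R_{g_l}a$ are removed by the usual compactness argument of Peetre and
Tartar, cf.~\cite{Tartar}.

\begin{theorem}\label{thm:A}
Let $\Omega\subset\R^3$ be a bounded domain with the cone condition, for
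instance a bounded Lipschitz domain, and let $1<p<\infty$. There is
$c=c(p,\Omega)$ such that all $P\in L^p(\Omega,\R^{3\times3})$ satisfy
\begin{subequations}
\begin{align}
 \inf_{T\in K_{S,SC}}\norm{P-T}_{L^p(\Omega)}
 &\le c\,\big(\norm{\sym P}_{L^p(\Omega)}
 +\norm{\sym\Curl P}_{W^{-1,p}(\Omega)}\big),\label{eq:Aa}\\
 \inf_{T\in K_{S,dSC}}\norm{P-T}_{L^p(\Omega)}
 &\le c\,\big(\norm{\sym P}_{L^p(\Omega)}
 +\norm{\dev\sym\Curl P}_{W^{-1,p}(\Omega)}\big).\label{eq:Ab}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
In either case the bracket on the right is a continuous seminorm $N_*$ on $L^p$
with $N\le c\,N_*$. By Lemma \ref{lem:kernel} its null space is the space $K$
that appears on the left.

If the estimate fails, there are $P_k$ with $\dist_{L^p}(P_k,K)=1$ and
$N_*(P_k)\to0$. Subtracting elements of $K$, we may assume that $(P_k)$ is
bounded, and then that it converges weakly. The limit lies in $K$, because $N_*$
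is weakly lower semicontinuous. Subtracting it as well, we may assume that
$P_k\rightharpoonup0$. The axial fields $a_k$ then tend weakly to zero, so each
$R_{g_l}a_k$ tends to zero pointwise and boundedly, hence in $L^p(\Omega)$. By
\eqref{eq:basic}, $P_k\to0$ in $L^p(\Omega)$. This contradicts
$\dist_{L^p}(P_k,K)=1$.
\end{proof}

We turn to boundary conditions. Let $\Omega$ be a bounded Lipschitz domain with
outer normal $\nu$, and assume \eqref{eq:exponents}. By Sobolev's theorem,
$W^{1,p'}(\Omega)$ embeds into $L^{r'}(\Omega)$, and
\begin{equation}\label{eq:embed}
 L^r(V)\hookrightarrow W^{-1,p}(V)\qquad\text{for every bounded open }V\subset\R^3 .
\end{equation}
Let $P\in L^p(\Omega,\R^{3\times3})$ with
$\dev\sym\Curl P\in L^r(\Omega,\R^{3\times3})$. The functional
\[
 \ell_P(\Phi)=\int_\Omega\ip{\dev\sym\Curl P}{\Phi}-\ip{P}{\Curl\dev\sym\Phi}\dd x
\]
is continuous on $W^{1,p'}(\Omega,\R^{3\times3})$. It vanishes on
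$C_c^\infty(\Omega)$, hence on $W_0^{1,p'}(\Omega)$, so it depends only on the
trace of $\Phi$. As a functional of that trace, it is the weak boundary value of
$-\dev\sym(P\times\nu)$ defined in \cite[Section 3]{LMN}. Exactly as there, we
write
\[
 P\in W^{1,p,r}_{0,\Gamma}(\dev\sym\Curl;\Omega,\R^{3\times3})
\]
if $\ell_P(\Phi)=0$ whenever the trace of $\Phi$ is continuous and vanishes on
$\partial\Omega\setminus\Gamma$.

\begin{theorem}\label{thm:B}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let
$\Gamma\subset\partial\Omega$ be non-empty and relatively open, and assume
\eqref{eq:exponents}. There is $c=c(p,r,\Omega,\Gamma)$ such that all
$P\in W^{1,p,r}_{0,\Gamma}(\dev\sym\Curl;\Omega,\R^{3\times3})$ satisfy
\begin{equation}\label{eq:B}
 \norm{P}_{L^p(\Omega)}\le c\,\big(\norm{\sym P}_{L^p(\Omega)}
 +\norm{\dev\sym\Curl P}_{L^r(\Omega)}\big).
\end{equation}
\end{theorem}

\begin{proof}
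Choose an open ball $B$ centred on $\Gamma$ with
$B\cap\partial\Omega\subset\Gamma$. Then $V=\Omega\cup B$ is a bounded domain
with the cone condition. The open set $O=B\setminus\overline\Omega$ is non-empty
because $\Omega$ is Lipschitz.

Extend $P$ and $F=\dev\sym\Curl P$ by zero to fields $\widetilde P$ and
$\widetilde F$ on $V$. Every $\Phi\in C_c^\infty(V,\R^{3\times3})$ vanishes on
$\partial\Omega\setminus\Gamma$, so $\ell_P(\Phi)=0$. This says precisely that
\[
 \dev\sym\Curl\widetilde P=\widetilde F\qquad\text{in }\mathscr D'(V).
\]
By \eqref{eq:Ab} on $V$ and \eqref{eq:embed}, there is $T\in K_{S,dSC}$ with
\[
 \norm{\widetilde P-T}_{L^p(V)}
 \le c\,\big(\norm{\sym P}_{L^p(\Omega)}+\norm{F}_{L^r(\Omega)}\big).
\]
On the finite-dimensional space of polynomials $K_{S,dSC}$, the norms of
$L^p(V)$ and $L^p(O)$ are equivalent. Since $\widetilde P=0$ on $O$,
\[
 \norm{T}_{L^p(V)}\le c\,\norm{T}_{L^p(O)}=c\,\norm{\widetilde P-T}_{L^p(O)}
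 \le c\,\norm{\widetilde P-T}_{L^p(V)} .
\]
The triangle inequality gives \eqref{eq:B}.
\end{proof}

\begin{remark}
For $\Gamma=\partial\Omega$ one may take for $B$ any ball containing
$\overline\Omega$. In that case $\Omega$ need not be connected.
\end{remark}

\begin{remark}
The argument also gives the regularity statement of \cite[Lemma 3.1]{LMN}: if
$P$ is only a distribution on $\Omega$ and $N(P)<\infty$, then
$P\in L^p(\Omega,\R^{3\times3})$. Indeed, in the proof of Lemma \ref{lem:basic}
the support of $g$ lies in the interior of $C$. So $\overline U+\supp g$ is a
compact subset of $\Omega$, and $R_ga$ is smooth and bounded on $U$ for every
distribution $a$. Reading \eqref{eq:dual} and \eqref{eq:test} as distributional
pairings, we obtain $\ip{a}{e}\in L^p(U)$.
\end{remark}

\end{document}
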